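# THE STRONG PBW THEOREM FOR TOPOLOGICAL CHIRAL ALGEBROIDS

Claude

*Autonomous unpublished manuscript*

This note concerns the Poincaré–Birkhoff–Witt theorem of Beilinson [B] 2.10. That theorem asserts the *weak* PBW property for the chiral envelope of a flat Lie$^*$ algebroid over a reasonable topological algebra $R$. The *strong* property appears there only for rigidified algebroids and, as an exercise, for algebroids having enough open subalgebroids with flat quotients.

In the first two sections we prove the strong property for every flat algebroid, provided $R$ is a projective limit of algebras of *finite order* (see 1.3). This covers limits of noetherian or of reduced algebras. It also covers all topological cdo on loop spaces of smooth affine varieties.

The third section shows that a condition on $R$ is unavoidable: the theorem of [B] 2.10 is false as stated, even for a Tate module over a discrete algebra. When $R$ has Krull dimension zero, our condition is necessary as well as sufficient. We also answer in the negative the question of [B] 2.3 whether an admissible weak PBW filtration is always strong.

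## 1. Flat algebroids and algebras of finite order.

**1.1. The setting.** As in [BD], the base field $k$ has characteristic $0$. We use the terminology of [B]. Let $(R,\mathcal L,\mathcal L^\flat)$ be a topological chiral Lie algebroid ([B] 2.5, 2.6). Thus $R$ is a complete commutative algebra with a base of open ideals, and
$$0\to R\to \mathcal L^\flat\xrightarrow{\ \pi\ }\mathcal L\to 0$$
is an extension of topological Lie $R$-algebroids. The right $R$-action on $\mathcal L^\flat$ is $\ell r=r\ell+\ell(r)$. We use the following continuity properties.

- Open Lie $R$-subalgebroids form a base of the topology of $\mathcal L^\flat$. This is used in [B] 2.6, and we regard it as part of the definition.
- Every open subspace of $\mathcal L^\flat$ contains $\mathcal L^\flat I$ for some open ideal $I\subset R$.

Let $U$ be the abstract enveloping algebra of $\mathcal L^\flat$, in which $1\in R$ is the unit, with its standard filtration. The chiral envelope is $U^{ch}=\varprojlim U/UQ$, where $Q$ runs through the open subspaces of $\mathcal L^\flat$. Its standard filtration is admissible ([B] 2.6).

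A *pair* $(J,P)$ will mean an open ideal $J\subset R$ and an open submodule $P\subset\mathcal L$ containing $J\mathcal L$. The abstract algebra $\operatorname{Sym}_R\mathcal L$ has two families of graded ideals:
$$\langle J,P\rangle=\ker\big(\operatorname{Sym}_R\mathcal L\twoheadrightarrow \operatorname{Sym}_{R/J}(\mathcal L/P)\big),\qquad \mathfrak J_Q=\ker\big(\operatorname{Sym}_R\mathcal L\twoheadrightarrow \operatorname{gr}(U/UQ)\big).$$
The corresponding completions are the source and the target of the PBW map
$$\operatorname{Sym}^!_R\mathcal L\to\widehat{\operatorname{gr}}\,U^{ch}.\tag{1.1.1}$$

The ideal $\mathfrak J_Q$ contains $Q\cap R$ and $\pi(Q)$, hence some $\langle J,P\rangle$. So the *strong PBW property*, which says that (1.1.1) is a topological isomorphism, means that
$$\text{every }\langle J,P\rangle\text{ contains some }\mathfrak J_Q.\tag{1.1.2}$$
The *weak PBW property* says that $\operatorname{Sym}^{!n}_R\mathcal L\to\operatorname{gr}_nU^{ch}$ is a topological isomorphism for every $n$. It means that (1.1.2) holds in each degree separately, with $Q$ depending on the degree.

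*Remark.* Without a countable base, a quotient of a complete space need not be complete; see Positselski [P]. We understand $\operatorname{gr}_n$ as the completed quotient. The exactness assertions of [B] 1.1, which are corrected in [P], are not used below.

**1.2. Flatness.** A morphism $f:N'\to N$ of modules over a ring $S$ is *phantom* (see [H]) if, for every finitely presented $N_0$ and every $N_0\to N'$, the composition $N_0\to N$ factors through a free module of finite rank. Equivalently, if $a$ is a finite matrix over $S$ and $x$ is a column of elements of $N'$ with $ax=0$, then $f(x)=by$ for a column $y$ in $N$ and a matrix $b$ with $ab=0$.

Let $I\subset R$ be an open ideal, and let $M'\subset M$ be open submodules of $\mathcal L$ containing $I\mathcal L$. We write $M'\prec M$ (over $R/I$) if $\mathcal L/M'\to\mathcal L/M$ is a phantom morphism of $R/I$-modules. This relation persists when $M'$ is shrunk.

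*Definition.* $\mathcal L$ is *flat* if for all such $I$ and $M$ there is an $M'\prec M$ over $R/I$.

Tate modules are flat, since for small $M'$ the projection factors through a projective module (see [D] 3.2). The hypothesis of [B] 2.10 also implies ours.

**Lemma.** *If the functor $\mathcal L\otimes^!_R-$ is exact, then $\mathcal L$ is flat.*

*Proof.* Set $S=R/I$. For each matrix $a:S^q\to S^p$ consider the inclusion $\operatorname{im}a\subset S^p$. Let $K\subset F$ be the direct sum of all these inclusions, with the discrete topology. By hypothesis, $\mathcal L\otimes_R^!K\to\mathcal L\otimes^!_RF$ is a topological embedding.

Hence, given $M$, there is an $M'\subset M$ such that every element of $\mathcal L\otimes_RK$ that vanishes in $(\mathcal L/M')\otimes_SF$ vanishes in $(\mathcal L/M)\otimes_SK$. Suppose $x\in(\mathcal L/M')^q$ and $ax=0$. Then $x$ vanishes in $(\mathcal L/M)\otimes_S\operatorname{im}a$. So its image in $(\mathcal L/M)^q$ comes from $(\mathcal L/M)\otimes_S\ker a$. $\square$

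**1.3. Algebras of finite order.** For a commutative algebra $S$ and $m\ge1$ set
$$\nu_m(S)=\bigcap_{\mathfrak p\in\operatorname{Spec}S}\ker\big(S\to S_{\mathfrak p}/\mathfrak p^mS_{\mathfrak p}\big).$$

*Definition.* $S$ has *finite order* if $\nu_m(S)=0$ for some $m$.

So functions on $\operatorname{Spec}S$ are determined by their jets of one fixed order. Any homomorphism $S\to S'$ sends $\nu_m(S)$ into $\nu_m(S')$. In particular, finite order passes to subalgebras and to finite products.

**Lemma.** *If $S$ is flat, with reduced fibers, over a noetherian algebra $A$, then $S$ has finite order.*

*Proof.* By primary decomposition, for some $m$ the algebra $A$ embeds in a finite product of algebras $A_{\mathfrak p}/\mathfrak p^mA_{\mathfrak p}$. Tensoring with $S$, we may assume that $A$ is local and its maximal ideal $\mathfrak m$ satisfies $\mathfrak m^m=0$.

A nonzero $s\in S$ has a nonzero leading term in some $\mathfrak m^jS/\mathfrak m^{j+1}S$. This module is free over the reduced ring $S/\mathfrak mS$, so the leading term survives localization at some minimal prime $\mathfrak p$. Thus $s\ne0$ in $S_{\mathfrak p}$. Finally, $\mathfrak p^mS_{\mathfrak p}=\mathfrak m^mS_{\mathfrak p}=0$. $\square$

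*Examples.* (i) Noetherian algebras and reduced algebras have finite order.

(ii) Suppose $\operatorname{Spec}S$ is *locally nice* in the sense of Drinfeld: étale locally, it is the product of a scheme of finite type and an affine space of arbitrary dimension. Then $S$ embeds in a finite product of algebras as in the lemma, so it has finite order.

By definition, the reasonable closed subschemes of a *Tate-smooth* ind-scheme are locally nice. By [D] Th. 6.3, the loop ind-scheme of a smooth affine $k((t))$-scheme is Tate-smooth.

## 2. The strong PBW theorem.

**2.1. The statement.** Let $(R,\mathcal L,\mathcal L^\flat)$ be a topological chiral Lie algebroid with $\mathcal L$ flat. We assume neither that $R$ is reasonable nor that the topologies have countable bases.

**Theorem.** *(i) For every pair $(J,P)$ such that $R/J$ has finite order, there is an open $Q\subset\mathcal L^\flat$ with $\mathfrak J_Q\subset\langle J,P\rangle$.*

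*(ii) Suppose the open ideals $J$ with $R/J$ of finite order form a base of the topology of $R$. Then*
$$\operatorname{Sym}^!_R\mathcal L\xrightarrow{\ \sim\ }\widehat{\operatorname{gr}}\,U^{ch},$$
*so the standard filtration satisfies the strong PBW property.*

Part (ii) follows from (i) by (1.1.2). Together with 1.3 it gives:

**Corollary.** *The strong PBW property holds for every flat chiral algebroid over $R$ in each of the following cases:*

- *$R$ has a base of open ideals with noetherian quotients;*
- *$R$ has a base of open ideals with reduced quotients;*
- *the ind-scheme $\operatorname{Spec}R$ is Tate-smooth.*

*In particular, it holds for every chiral extension of the tangent algebroid of the loop space of a smooth affine $k((t))$-scheme.* $\square$

*Remark.* Part (i) applies to every $R$. It shows that (1.1.1) always induces a bijection on continuous homomorphisms to any discrete algebra of finite order.

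The classical PBW theorems treat projective algebroids (Rinehart [R]) and subalgebroids with locally free quotient (see Calaque [C]). Flatness of $\mathcal L$ does not provide open subalgebroids with flat quotient. We use instead a finite chain of subalgebroids, each related to the next by $\prec$. The length of the chain depends only on the order of $R/J$, and this makes $Q$ independent of the degree. After two lemmas, (i) is proved in 2.4.

**2.2. Subalgebroids adapted to an ideal.**

**Lemma.** *For every open ideal $J$ there are an open ideal $I\subset J$ and an open subalgebroid $Q_*\subset\mathcal L^\flat$ such that $Q_*\cap R=I$ and $\mathcal L^\flat I\subset Q_*$.*

*Proof.* Choose an open subalgebroid $Q'$ with $I:=Q'\cap R\subset J$. Then $Q'(I)=[Q',I]\subset I$, so $Q'I\subset Q'$. Choose successively:

- an open ideal $I'\subset I$ with $\mathcal L^\flat I'\subset Q'$;
- an open submodule $M''\prec\pi(Q')$ over $R/I'$;
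- an open subalgebroid $Q''\subset Q'\cap\pi^{-1}(M'')$.

Set $Q_*=Q''+\mathcal L^\flat I$. Its elements preserve $I$. The identity $[x,\ell r]=[x,\ell]r+\ell\,x(r)$ then shows that $Q_*$ is a subalgebroid.

Suppose $r=q+\sum\ell_ir_i$ lies in $R$, where $q\in Q''$ and $r_i\in I$. Then $\sum r_i\pi(\ell_i)\in M''$. By the choice of $M''$ we can write
$$\ell_i=\sum_jy_jb_{ij}+q_i+c_i,\qquad \sum_ir_ib_{ij}\in I',$$
with $y_j\in\mathcal L^\flat$, $q_i\in Q'$ and $b_{ij},c_i\in R$. Hence $\sum\ell_ir_i\in\mathcal L^\flat I'+Q'I+I\subset Q'$. So $r\in Q'\cap R=I$. $\square$

**2.3. A local computation.** This subsection involves no topology. Let $(T,\mathfrak n)$ be a local algebra, $E$ a free $T$-module, and $\mathfrak h_0\subset\dots\subset\mathfrak h_m\subset E$ submodules, $m\ge 1$. Suppose that $\mathfrak h_m$ is a Lie $T$-algebroid whose action on $T$ preserves $\mathfrak n$, that the $\mathfrak h_s$ are subalgebroids, and that
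$$\mathfrak h_s\cap\mathfrak nE\subset\mathfrak n\mathfrak h_{s+1}\qquad(0\le s<m).\tag{2.3.1}$$

Let $B=\bigcup_{n\ge0} B_n$ be a filtered right $T$-module with $\operatorname{gr}B=\operatorname{Sym}_TE$. Suppose $\mathfrak h_m$ acts on $B$ from the right, so that
$$b(tx)=(bt)x,\qquad (bx)t-(bt)x=b\,x(t),\qquad (bx)y-(by)x=b[x,y].\tag{2.3.2}$$
Suppose also that each $x\in\mathfrak h_m$ sends $B_n$ to $B_{n+1}$ and induces multiplication by $x$ on $\operatorname{gr}B$.

**Lemma.** *The subspace $\operatorname{gr}(B\mathfrak h_0)$ lies in the ideal of $\operatorname{Sym}_TE$ generated by $\mathfrak n^m$ and $\mathfrak h_m$.*

*Proof.* We enlarge $B\mathfrak h_0$ to a submodule for which the syzygies of the symbols can be lifted, as in Buchberger's criterion.

By (2.3.2), each $B\mathfrak n^s$ is preserved by $\mathfrak h_m$. Set $\bar B=B/B\mathfrak n^m$ and $\bar E=E/\mathfrak n^mE$. The filtration of $B$ splits over $T$. Hence $\operatorname{gr}\bar B=\operatorname{Sym}_{T/\mathfrak n^m}\bar E$ and
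$$\bar B_n\mathfrak n^s\cap\bar B_{n-1}=\bar B_{n-1}\mathfrak n^s.\tag{2.3.3}$$

Choose elements $e_i\in\mathfrak h_{a(i)}$, with $0\le a(i)<m$, such that for each $s<m$ those with $a(i)\le s$ project to a basis of the image of $\mathfrak h_s$ in $E/\mathfrak nE$. Since $\mathfrak n/\mathfrak n^m$ is nilpotent, the $e_i$ form part of a basis of $\bar E$. By (2.3.1),
$$\mathfrak n^s\mathfrak h_s\subset\sum_{a(i)\le s}\mathfrak n^se_i+\mathfrak n^{s+1}\mathfrak h_{s+1}.$$
Iterate this inclusion, and note that $\mathfrak n^m\mathfrak h_m$ kills $\bar B$. We get
$$W_n:=\sum_{s<m}\bar B_{n-1}\mathfrak n^s\mathfrak h_s=\sum_i\bar B_{n-1}\mathfrak n^{a(i)}e_i,\qquad W_0=0.$$

We claim that $W_n\cap\bar B_{n-1}=W_{n-1}$ for $n\ge1$. Let $w=\sum b_ie_i$ lie in $\bar B_{n-1}$, with $b_i\in\bar B_{n-1}\mathfrak n^{a(i)}$. The symbols $\bar b_i\in\mathfrak n^{a(i)}\operatorname{Sym}^{n-1}\bar E$ satisfy $\sum\bar b_ie_i=0$.

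Such a syzygy is a sum of elementary ones. An elementary syzygy has $ce_j$ in place $i$ and $-ce_i$ in place $j$, where
$$c\in\mathfrak n^s\operatorname{Sym}^{n-2}\bar E,\qquad s=\max(a(i),a(j)).$$
Indeed, we may treat each monomial $\mu$ of degree $n$ separately. Its part of the syzygy is a family $t_i\in\mathfrak n^{a(i)}/\mathfrak n^m$, indexed by the $e_i$ dividing $\mu$, with $\sum t_i=0$. Take $j$ among these indices with $a(j)$ minimal, and pair each other $i$ with $j$, using $c=t_i\mu/e_ie_j$.

For each elementary summand lift $c$ to $\tilde c\in\bar B_{n-2}\mathfrak n^s$. Replace $b_i$ by $b_i-\tilde ce_j$ and $b_j$ by $b_j+\tilde ce_i$. The new coefficients satisfy the same conditions as before, and $w$ changes by
$$\tilde c\,[e_i,e_j]\in\bar B_{n-2}\mathfrak n^s\mathfrak h_s\subset W_{n-1}.$$
After these replacements all the $\bar b_i$ vanish. So $b_i\in\bar B_{n-2}\mathfrak n^{a(i)}$ by (2.3.3), which proves the claim.

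Thus $W=\bigcup W_n$ satisfies $W\cap\bar B_n=W_n$. Therefore $\operatorname{gr}W$ lies in the ideal generated by $\mathfrak h_m$. Since $W$ contains the image of $B\mathfrak h_0$, the lemma follows. $\square$

**2.4. Proof of the theorem.** Let $(J,P)$ be a pair with $\nu_m(R/J)=0$.

(a) *The choice of $Q$.* Take $I$ and $Q_*$ as in 2.2, and set $S=R/I$. The algebroid $\pi(Q_*)$ preserves $I$. So for any subalgebroid $M\subset\pi(Q_*)$, the sum $M+I\mathcal L$ is again a subalgebroid. By flatness we can therefore choose open subalgebroids $M_j$, with $I\mathcal L\subset M_j\subset\pi(Q_*)$, such that
$$M_m\prec\dots\prec M_1\prec M_0\prec P\qquad\text{over }S.$$
Set $Q_j=Q_*\cap\pi^{-1}(M_j)$ and $Q=Q_m$. Then $\pi(Q_j)=M_j$, $Q_j\cap R=I$ and $Q_j\supset\mathcal L^\flat I$.

Fix $n\ge0$ and set $X=\operatorname{Sym}^n_S(\mathcal L/M_0)$. Let $\sigma\in X$ be the image of an element of $\mathfrak J_Q$ of degree $n$. We must show that $\sigma$ vanishes in $\operatorname{Sym}^n_{R/J}(\mathcal L/P)$.

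(b) *If $\mathfrak q\subset S$ is a prime preserved by $M_0$, then $\sigma$ vanishes in $X_{\mathfrak q}/\mathfrak q^mX_{\mathfrak q}$.*

We pass to a free algebroid, using the rigidified cover of [B] 2.10 without its topology. Let $L$ be $\mathcal L^\flat$ regarded as a Lie $k$-algebra acting on $R$. Let $\tilde U=U(L)\otimes_kR$ be the smash product. By the usual PBW theorem, $\operatorname{gr}\tilde U=\operatorname{Sym}_R\tilde{\mathcal L}$, where $\tilde{\mathcal L}=L\otimes_kR$.

Consider the map $p:\tilde U_1\to\mathcal L^\flat$ that is the identity on $R$ and sends $\ell\otimes r$ to $\ell r$. It is a surjection of Lie algebras and of $R$-bimodules. Its kernel $K$ is a Lie ideal of $\tilde U_1$, so $\tilde UK$ is a two-sided ideal, and $\tilde U/\tilde UK=U$. Setting $\tilde Q_j=p^{-1}(Q_j)$, we get an identification of filtered modules
$$U/UQ=\tilde U/\tilde U\tilde Q_m.$$
Hence $\sigma$ is the image of the symbol of an element of $\tilde U\tilde Q_m\cap\tilde U_n$.

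We have $\tilde Q_j\cap R=I$ and $\tilde Q_j\supset\tilde U_1I$. So $N_j:=\tilde Q_j/\tilde U_1I$ embeds in the free $S$-module $N:=\tilde{\mathcal L}/I\tilde{\mathcal L}$, with quotient $\mathcal L/M_j$. Each $N_j$ is a Lie $S$-algebroid, and it acts on $\tilde U/\tilde UI$ by right multiplication.

We claim that $N_{j+1}\cap\mathfrak qN\subset\mathfrak qN_j$. Let $x=\sum r_ix_i\in N_{j+1}$ with $r_i\in\mathfrak q$ and $x_i\in N$. Since $M_{j+1}\prec M_j$, we can write $x_i\equiv\sum_lb_{il}y_l$ modulo $N_j$, with $\sum_ir_ib_{il}=0$. Then
$$x=\sum_ir_i\Big(x_i-\sum_lb_{il}y_l\Big)\in\mathfrak qN_j.$$

The algebroids and their right actions extend to localizations by the Leibniz rule. Now apply the lemma of 2.3 to
$$T=S_{\mathfrak q},\qquad E=N_{\mathfrak q},\qquad \mathfrak h_s=(N_{m-s})_{\mathfrak q},\qquad B=\tilde U\otimes_RT.$$
This proves (b).

(c) *For every prime $\mathfrak p\subset S$, the element $\sigma$ vanishes in $Y:=X_{\mathfrak p}/\mathfrak p^mX_{\mathfrak p}$.*

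We use the classical Taylor expansion argument for differential ideals, cf. Seidenberg [S]. The Lie algebra $M_0$ acts by derivations on $\operatorname{Sym}_S(\mathcal L/M_0)$. A finite sequence $D=(D_1,\dots,D_r)$ in $M_0$ gives a ring homomorphism
$$e_D=\exp(t_1D_1)\cdots\exp(t_rD_r)$$
from this algebra to the ring of power series over it in $t=(t_1,\dots,t_r)$.

Let $\mathfrak q$ be the set of $s\in S$ such that $e_D(s)\in\mathfrak p[[t]]$ for all $D$. Equivalently, all iterated derivatives of $s$, including $s$ itself, lie in $\mathfrak p$. So $\mathfrak q$ is an ideal contained in $\mathfrak p$ and preserved by $M_0$. It is prime: if $s,s'\notin\mathfrak q$, then concatenating two sequences gives a $D$ for which both $e_D(s)$ and $e_D(s')$ are nonzero in the domain $(S/\mathfrak p)[[t]]$.

By (b), $s\sigma\in\mathfrak q^mX$ for some $s\notin\mathfrak q$. Choose $D$ with $e_D(s)\notin\mathfrak p[[t]]$. Then $e_D(s)e_D(\sigma)=0$ in $Y[[t]]$.

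The finite filtration $\mathfrak p^iY$ has quotients that are vector spaces over the residue field of $\mathfrak p$. Hence $e_D(s)$ acts injectively on $Y[[t]]$. So $e_D(\sigma)$ vanishes in $Y[[t]]$, and so does its constant term $\sigma$.

(d) *Conclusion.* By (c), for each prime $\mathfrak p$ there are an $s\notin\mathfrak p$ and a finitely generated ideal $\mathfrak b\subset\mathfrak p$ with
$$s\sigma\in\mathfrak b^mX.\tag{2.4.1}$$
The sets $\{s\ne0\}\cap V(\mathfrak b)$ cover $\operatorname{Spec}S$. They are open in the constructible topology, which is compact, so finitely many of them suffice.

Write $\mathcal L/M_0$ as a filtered colimit of finitely presented modules. For one of them, say $Z$, the element $\sigma$ lifts to $\operatorname{Sym}^n_SZ$ in such a way that the finitely many chosen relations (2.4.1) hold there. Since $M_0\prec P$, the map $Z\to\mathcal L/P$ factors through a free module $F$.

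By those relations, the image of our lift in the free module $\operatorname{Sym}_S^nF$ has all its coordinates in $\nu_m(S)$. The image of $\nu_m(S)$ in $R/J$ lies in $\nu_m(R/J)=0$. Therefore $\sigma$ vanishes in $\operatorname{Sym}^n_{R/J}(\mathcal L/P)$. $\square$

*Remark.* Only (c) uses characteristic $0$. If all discrete quotients of $R$ are noetherian, the theorem holds in any characteristic. Indeed, after choosing $I$, take $m$ such that $S$ embeds in $\prod S_{\mathfrak p}/\mathfrak p^mS_{\mathfrak p}$, the product over the associated primes of $S$. These primes are finite in number and finitely generated, so a small $M_0$ preserves them all. Then (b) applies to them directly, and in (d) one uses only the relations (2.4.1) for these primes.

## 3. Counterexamples.

In all the examples $\mathcal L$ acts trivially on $R$, and the $R$-action on $\mathcal L^\flat$ is $\otimes^!$-continuous. So $\mathcal L^\flat$ is a central extension of Lie $R$-algebras, and it is a chiral extension in the sense of [B] 2.5.

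**3.1. A Lie algebra with two central elements.** Set $\Gamma=k[\alpha,\beta,\gamma_1,\gamma_2,\dots]$. Let $C=\Gamma\oplus\Gamma^*$ be its square-zero extension by the module $\Gamma^*=\operatorname{Hom}_k(\Gamma,k)$. Let $\epsilon\in\Gamma^*$ be evaluation at the origin.

For a commutative $C$-algebra $R$, set $\mathfrak a=\prod_{j\ge0}Ra_j$ and $\mathfrak a_{\ge K}=\prod_{j\ge K}Ra_j$. Let $D$ be the shift of $\mathfrak a$ given by $Da_j=a_{j-1}$ and $Da_0=0$. Put $a'=\sum_{j\ge1}\gamma_ja_j$. Define a Lie $R$-algebra $\mathfrak g=Rx_1\oplus Rx_2\oplus\mathfrak a$ by
$$[\mathfrak a,\mathfrak a]=0,\qquad[x_1,a]=\alpha Da,\qquad[x_2,a]=\beta Da\quad(a\in\mathfrak a),\qquad[x_1,x_2]=Da'.$$
The Jacobi identity holds since $\alpha D$ and $\beta D$ commute. The elements $a_0$ and
$$y=\beta x_1-\alpha x_2+a'$$
are central.

**Lemma.** *Let $V$ be an $R$-linear $\mathfrak g$-module. If $v\in V$ is killed by $y$ and by $\mathfrak a_{\ge K}$ for some $K\ge1$, then $\epsilon a_0v=0$.*

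*Proof.* Introduce variables $u=(u_1,u_2)$ and set
$$\xi=u_1x_1+u_2x_2,\qquad s=\alpha u_1+\beta u_2,\qquad\partial=\beta\partial_{u_1}-\alpha\partial_{u_2},\qquad\phi(t)=\frac{1-e^{-t}}t=\sum\phi_it^i.$$
Then $\partial\xi=y-a'$. The operator $\operatorname{ad}\xi$ kills $y$ and acts on $\mathfrak a$ as $sD$. The formula for the derivative of an exponential gives
$$\partial e^\xi=e^\xi\,\phi(\operatorname{ad}\xi)(\partial\xi)=e^\xi\big(y-\phi(sD)a'\big).$$
Hence in $V[[u]]$ we have, with $\gamma_0:=0$,
$$\partial(e^\xi v)=-\sum_{0\le l<K}\ \sum_{j\ge l}\phi_{j-l}\,\gamma_j\,s^{j-l}\,e^\xi a_lv.\tag{3.1.1}$$

We now construct a functional that kills the left side and isolates $a_0v$ on the right. Define $\Lambda_j:\Gamma[u]\to k$ by
$$\Lambda_j(\alpha^p\beta^qu_1^pu_2^q)=\int_0^1t^p(1-t)^q\,dt\qquad(p+q=j),$$
and by zero on all other monomials. Since $t+(1-t)=1$, we have $\Lambda_{j+1}(sf)=\Lambda_j(f)$.

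We also have $\Lambda_j\partial=0$. Indeed, the only monomials to check are $\alpha^p\beta^qu_1^{p+1}u_2^{q+1}$ with $p+q+1=j$. On these the value is the integral of the derivative of $t^{p+1}(1-t)^{q+1}$, which is zero.

The $K$ sequences $(\phi_{j-l})_{j\ge K}$, for $0\le l<K$, are linearly independent, because $\phi$ is not a rational function. So there are $c_j\in k$, almost all zero and zero for $j<K$, such that $\sum_jc_j\phi_{j-l}$ equals $1$ for $l=0$ and $0$ for $0<l<K$. Set
$$\Lambda(f)=\sum_jc_j\Lambda_j(\partial f/\partial\gamma_j).$$
Then
$$\Lambda\partial=0,\qquad\Lambda(\gamma_js^{j-l}f)=c_j\Lambda_l(f)\quad(j\ge l).\tag{3.1.2}$$

A functional $\lambda$ on $\Gamma[u]$ that vanishes in large $u$-degree defines a map
$$\hat\lambda:V[[u]]\to V,\qquad \sum u^\mu v_\mu\mapsto\sum\lambda(u^\mu\,\cdot\,)\,v_\mu,$$
where $\lambda(u^\mu\,\cdot\,)\in\Gamma^*\subset C$. The operators in (3.1.2) are $\Gamma$-linear, so the same identities hold for $\hat\Lambda$ and the $\hat\Lambda_l$. Applying $\hat\Lambda$ to (3.1.1) gives
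$$0=\hat\Lambda_0(e^\xi a_0v)=\epsilon a_0v.\qquad\square$$

**3.2. Failure of the weak PBW property for a Tate module.**

**Theorem.** *There are a discrete algebra $R$ and a chiral algebroid over it, with $\mathcal L\simeq R^{\mathbb N}$ in the product topology, such that $R\to U^{ch}$ is not injective.*

*Proof.* Let $\eta:C\to k$ be the augmentation that kills $\alpha$, $\beta$, the $\gamma_j$ and $\Gamma^*$. Then $\epsilon c=\eta(c)\epsilon$ for $c\in C$. Let $R_0=\bigotimes_{i\ge1}C$, and let $\epsilon_i$ be the copy of $\epsilon$ in the $i$th factor. Let $R=R_0\oplus R_0^*$ be the square-zero extension by the dual module, and set
$$\delta=\eta\otimes\eta\otimes\cdots\in R_0^*.$$
Choose a functional $\psi:C\to k$ with $\psi(\epsilon)=1$. For every $n$,
$$0\ne\delta=\epsilon_1\cdots\epsilon_n\cdot(\psi^{\otimes n}\otimes\eta\otimes\eta\otimes\cdots).\tag{3.2.1}$$

Let $\mathfrak g_i$ be the Lie $R$-algebra of 3.1 formed with the $i$th copy of $C$, and let $y_i$ be its element $y$. Write $\mathfrak g_i=Ra_0\oplus\mathfrak g_i'$, where $\mathfrak g'_i$ consists of the vectors with zero $a_0$-coordinate. Note that $y_i\in\mathfrak g'_i$. Set
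$$\mathcal L^\flat=R\times\prod_{i\ge1}\mathfrak g'_i,\qquad\mathcal L=\mathcal L^\flat/R,\qquad y_0=1\in R,$$
with the product topologies. Define $\iota_i:\mathfrak g_i\to\mathcal L^\flat$ to be the inclusion on $\mathfrak g_i'$, with $\iota_i(a_0)=y_{i-1}$. For $b,b'\in\mathcal L^\flat$ with components $b_i,b_i'\in\mathfrak g_i'$, put
$$[b,b']=\sum_i\iota_i[b_i,b_i'].$$

The $i$th component of $[b,b']$ differs from $[b_i,b'_i]$ by a central element of $\mathfrak g_i$. So the Jacobi identity holds. All the $y_i$ are central, and each $\iota_i$ is a morphism of Lie algebras.

Each coordinate of $[b,b']$ depends on only finitely many coordinates of $b$ and $b'$. Hence the bracket is continuous, and the normalizer of an open submodule is open. The intersection of an open submodule with its normalizer is then an open Lie $R$-subalgebra, as in [B] 1.4. So we have a topological chiral Lie algebroid.

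Let $Q\subset\mathcal L^\flat$ be open, and let $v=1\in U/UQ$. For large $n$ and $K$, the subspace $Q$ contains $y_n$ and the subspaces $\iota_i(\mathfrak a_{\ge K})$ for $i\le n$. Set $v_i=\epsilon_{i+1}\cdots\epsilon_nv$ for $0\le i\le n$. Since $R$ is central in $U$, every $v_i$ is killed by $Q$.

We have $y_nv_n=0$. By the lemma of 3.1, $y_iv_i=0$ implies $y_{i-1}v_{i-1}=0$. Hence $v_0=0$, that is, $\epsilon_1\cdots\epsilon_n\in UQ$. By (3.2.1), $\delta\in UQ$ for every $Q$. $\square$

*A correction to [B] 2.10.* Our $R$ is discrete, hence reasonable. The functor $\mathcal L\otimes^!_RN=N^{\mathbb N}$ is exact. So the hypotheses of loc. cit. hold, while its conclusion fails in degree $0$.

The gap is in step (c) of the proof there. The relations are controlled in each term of the filtration, by subspaces $I_n$. However, $U^{ch}$ is obtained by dividing by the closure of $\bigcup I_n$, and that closure may meet the $n$th term in more than $I_n$.

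**3.3. A necessary condition on the base.**

**Theorem.** *Suppose the open ideals $I$ for which $R/I$ has nilpotent nilradical do not form a base of the topology of $R$. Then there is a flat chiral algebroid over $R$ for which the weak PBW property fails in degree $0$.*

*Proof.* There is an open ideal $J$ such that $(\sqrt I)^N\not\subset J$ for all open ideals $I\subset J$ and all $N\ge1$. Otherwise the ideals $I+(\sqrt I)^N$ would form a base of the excluded kind.

(a) Fix such a $b=(I,N)$. Choose $\tau_1,\dots,\tau_N\in\sqrt I$ with $\tau_1\cdots\tau_N\notin J$, and $e\ge1$ with $\tau_s^e\in I$ for all $s$. Set $d_s=(2e)^s$.

For $1\le s\le N$, cut $[0,d_N]$ into consecutive intervals of length $2d_{s-1}$, and call them *marked intervals of rank $s$*. Let $n_s(i,j)$ be the number of these contained in $[i,j]$. On the free $R$-module $\mathfrak g_b$ with basis $E_{ij}$, $0\le i<j\le d_N$, define an associative product by
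$$E_{ij}E_{jl}=\prod_s\tau_s^{\,n_s(i,l)-n_s(i,j)-n_s(j,l)}\;E_{il},$$
all other products being zero. We regard $\mathfrak g_b$ as a Lie algebra. The element $z_b=E_{0,d_N}$ is central.

For $0\le s<N$, let $F_b^s$ be the span of those $E_{ij}$ for which $[i,j]$ contains no marked interval of rank $>s$. The element $z_b$ is not among them. We need two facts.

*First, for $s\le N-2$ the subalgebra generated by $F^s_b$ lies in $F_b^{s+1}+I\mathfrak g_b$.* A product of basis vectors of $F_b^s$ is a multiple of some $\tau_{s+1}^{n_{s+1}(i,j)}E_{ij}$. If $E_{ij}\notin F_b^{s+1}$, then $n_{s+1}(i,j)\ge e$, so the coefficient lies in $I$.

*Second, if a vector $v$ of an $R$-linear $\mathfrak g_b$-module is killed by $F^0_b$, then $\tau_1\cdots\tau_Nz_bv=0$.* We show by induction on $s$ that $v_s=\tau_1\cdots\tau_sv$ is killed by all $E_{jd_s,(j+1)d_s}$. For $s=0$ these elements lie in $F_b^0$.

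Suppose the assertion holds for $s-1$, and let $[i,j]$ be a marked interval of rank $s$. The elements attached to its two halves kill $v_{s-1}$, and their commutator is $\tau_sE_{ij}$. So $E_{ij}v_s=0$. Each $E_{jd_s,(j+1)d_s}$ is the iterated commutator, with coefficient $1$, of $e$ consecutive elements of this kind. So it kills $v_s$.

(b) Let $G$ be the direct sum of all the $\mathfrak g_b$, with all the $z_b$ identified with a single element $1^\flat$. For an open ideal $I\subset J$ and $j\ge1$ set
$$Q_{I,j}=IG+\sum_{b=(I',N),\ I'\subset I,\ N\ge j}F_b^{N-j}.$$
These submodules form a base of a linear topology on $G$. By the first fact, the subalgebra generated by $Q_{I,j+1}$ lies in $Q_{I,j}$. An element $x\in G$ involves only finitely many $b$, so $[x,Q_{I,j}]\subset IG$ for large $j$.

Thus the bracket is continuous and open subalgebras form a base. The completion $\mathcal L^\flat$ of $G$ is a chiral extension of $\mathcal L=\mathcal L^\flat/R1^\flat$. Each $G/Q_{I,j}$ is free over $R/I$, with $1^\flat$ as a basis vector, so $\mathcal L$ is flat.

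Finally, $Q_{I,j}$ contains $F_b^0$ for $b=(I,j)$. By the second fact, for every open $Q$ the ideal $UQ\cap R$ contains an element $\tau_1\cdots\tau_j\notin J$. $\square$

If $S$ has Krull dimension zero, then $\nu_m(S)$ is the $m$th power of the nilradical, as one checks after localizing. Combining the theorem with 2.1, we get:

**Corollary.** *Suppose every open prime ideal of $R$ is maximal. The following are equivalent:*

*(i) every flat chiral algebroid over $R$ has the strong PBW property;*

*(ii) every flat chiral algebroid over $R$ has the weak PBW property;*

*(iii) the open ideals $J$ with $R/J$ of finite order form a base of the topology of $R$.* $\square$

*Remark.* In positive dimension the sufficient condition of 2.1 and the necessary condition above differ. I do not know an exact description of the algebras $R$ that satisfy (i).

**3.4. A weak PBW filtration that is not strong.** Recall that a filtration $A_\cdot$ of a topological chiral algebra is *admissible* if every closed left ideal that meets each $A_n$ in an open subspace is open. The next result answers the question in Remark (ii) of [B] 2.3.

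**Proposition.** *There is a commutative topological chiral algebra with a countable base, and an admissible filtration on it, which has the weak PBW property but not the strong one.*

*Proof.* For $n\ge2$ let $N_n$ be a vector space with basis $\delta_0,\dots,\delta_n$; we omit the index $n$ when it is clear. Let $R=k\oplus\bigoplus_{n\ge2}N_n$ be the discrete square-zero extension of $k$. Filter $\Pi=R[b,c]$ by degree. In $N_n[b,c]$ consider the elements
$$h_0=\delta_0-c\delta_1,\qquad h_i=b\delta_i-c\delta_{i+1}\quad(0<i<n),\qquad h_n=b\delta_n.$$
They satisfy
$$\sum_ib^{n-i}c^ih_i=b^n\delta_0.\tag{3.4.1}$$

For $m\ge2$ let $H_m\subset\Pi$ be the ideal generated by these elements for all $n\ge m$. It is the direct sum over $n\ge m$ of their $k[b,c]$-spans. Set $A=\varprojlim\Pi/H_m$, and let $A_d$ be the closure of $\Pi_d$.

A closed ideal that meets $A_1$ in an open subspace contains the generators of some $H_m$, so it is open. Hence the filtration is admissible.

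Suppose $f=\sum p_ih_i\in N_n[b,c]$ has degree $\le d<n$, where $p_i\in k[b,c]$. We claim that $\deg p_i<d$ for all $i$. The coordinates of $f$ are $p_0$ and $bp_i-cp_{i-1}$ for $1\le i\le n$. If $e=\max\deg p_i\ge d$, the components $\bar p_i$ of degree $e$ satisfy $b\bar p_i=c\bar p_{i-1}$. Then they are all nonzero, and $b^n$ divides $\bar p_0$. So $\deg p_0\ge n>d$, a contradiction.

For $d=0,1$ the claim gives $A_0=R$ and $\mathcal L:=\operatorname{gr}_1A=\varprojlim\mathcal L_m$. Here $\mathcal L_m$ is the quotient of $Rb\oplus Rc$ by the symbols of the generators of $H_m$. For general $d$ it gives
$$\operatorname{Sym}^d_R\mathcal L_m\xrightarrow{\ \sim\ }\operatorname{gr}_d(\Pi/H_m)\qquad(m>d).$$
Passing to the limit in $m$, we get the weak PBW property.

By (3.4.1), the elements $b^n\delta_0\in N_n[b,c]$ tend to zero in $\widehat{\operatorname{gr}}\,A$ as $n\to\infty$. None of them vanishes in $\operatorname{Sym}_R\mathcal L_2$, since no symbol of an $h_i$ involves $\delta_0$. So they do not tend to zero in $\operatorname{Sym}^!_R\mathcal L$, and the strong property fails. $\square$

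*Remark.* Here $A$ is the chiral envelope of $A_1$, and $\nu_2(R)=0$. So in the theorem of 2.1 flatness cannot be replaced by the weak PBW property.
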